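\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pn}{\mathbb P_n}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\ui}[1]{\left\lVert #1 \right\rVert_{\mathrm{ui}}}

\title{Sharp majorization inequalities for multivariable power means and the Wasserstein mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(P_t\), \(Q_t\) and \(\Omega\) be the Lim-P\'alfia power mean, the
quasi-arithmetic mean and the Wasserstein mean of any finite weighted family of
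positive definite matrices. We prove
\[
\lambda(P_t^t)\prec_w\lambda(Q_t^t)\quad(0<t\le1),
\qquad
\lambda(Q_{1/2})\prec_w\lambda(\Omega),
\qquad
\det\Omega\le\det Q_{1/2}.
\]
The first relation implies the Bhatia-Lim-Yamazaki conjecture for every order,
every number of variables and every unitarily invariant norm. The other two were
conjectured by Bhatia, Jain and Lim. These results contain the two-variable
Kubo-Ando Heron inequalities of Vuong, Nguyen and Dinh.

We then extend the first relation to a majorization of Ando-Hiai type,
\[
\lambda\bigl(P_{t/p}(A_1^p,\ldots,A_m^p)^{1/p}\bigr)
\prec_w
\lambda\bigl(P_t(A_1,\ldots,A_m)\bigr),
\qquad 0<|t|\le1,\quad p\ge1.
\]
For negative \(t\) this is a weak log-majorization, and it solves a problem of
Jeong and Kim. For positive \(t\), and for the Wasserstein mean, pairs of
\(2\times2\) matrices show that the exponents are optimal.
\end{abstract}

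\section{Introduction}
\label{sec:introduction}

We write \(\Pn\) for the set of positive definite complex matrices of size \(n\),
and
\[
A\#_tB=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2},\qquad A\#B=A\#_{1/2}B,
\]
for the geometric means of \(A,B\in\Pn\). Fix positive weights
\(w_1,\ldots,w_m\) with sum one. For \(\bA=(A_1,\ldots,A_m)\in\Pn^m\), put
\(\bA^p=(A_1^p,\ldots,A_m^p)\). The scalar power mean has several matrix
versions. The most direct one is the quasi-arithmetic mean
\[
Q_t(\bA)=\Bigl(\sum_{i=1}^m w_iA_i^t\Bigr)^{1/t},\qquad t\ne0.
\]
For \(0<t\le1\), the power mean \(P_t(\bA)\) of Lim and P\'alfia \cite{LP} is the
unique solution \(X\in\Pn\) of
\begin{equation}
\label{eq:def-P}
X=\sum_{i=1}^m w_i(X\#_tA_i),
\end{equation}
and negative orders are defined by \(P_{-t}(\bA)=P_t(\bA^{-1})^{-1}\). The
Wasserstein mean \(\Omega(\bA)\) \cite{AC,BJLdist} is the unique solution
\(X\in\Pn\) of
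\begin{equation}
\label{eq:def-Omega}
X=\sum_{i=1}^m w_i(X^{1/2}A_iX^{1/2})^{1/2}.
\end{equation}
For commuting matrices, \(P_t=Q_t\) and \(\Omega=Q_{1/2}\). For a pair \((A,B)\)
with weights \((a,b)\),
\begin{equation}
\label{eq:two-variable}
\begin{aligned}
P_{1/2}&=H^\#_{a,b}(A,B):=a^2A+b^2B+2ab(A\#B),\\
\Omega&=W_{a,b}(A,B):=a^2A+b^2B+ab\bigl((AB)^{1/2}+(BA)^{1/2}\bigr).
\end{aligned}
\end{equation}

Our subject is the comparison of these means in the noncommuting case. Bhatia,
Lim and Yamazaki \cite{BLY} conjectured that
\begin{equation}
\label{eq:conj-BLY}
\ui{P_t(\bA)}\le\ui{Q_t(\bA)},\qquad 0<t<1,
\end{equation}
for every unitarily invariant norm; see also \cite[Section~3]{BJL}. This is known
for the operator norm \cite{LY}, the trace norm \cite{BLY} and the other Schatten
norms \cite{DDF}. Bhatia, Jain and Lim \cite[Conjecture~1 and Section~3]{BJL}
conjectured that
\begin{equation}
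\label{eq:conj-BJL}
\ui{Q_{1/2}(\bA)}\le\ui{\Omega(\bA)}
\qquad\text{and}\qquad
\det\Omega(\bA)\le\det Q_{1/2}(\bA).
\end{equation}
They proved the norm inequality for the trace and operator norms, and for the
Hilbert-Schmidt norm when \(m=2\). Audenaert \cite{Aud} had proved the determinant
inequality for two matrices.

The closest earlier work is that of Vuong, Nguyen and Dinh \cite{VND}. For
\(m=2\), they proved \(\lambda(P_{1/2})\prec_w\lambda(Q_{1/2})\) and
\(\lambda(P_{1/2})\prec_w\lambda(\Omega)\). The first of these is the case
\(m=2\), \(t=1/2\) of \eqref{eq:conj-BLY}. They do not treat other orders or more
variables, and they do not compare \(Q_{1/2}\) with \(\Omega\).

We prove \eqref{eq:conj-BLY} and \eqref{eq:conj-BJL} in full. Our first result
controls both ends of the spectrum of the Wasserstein mean:
\begin{equation}
\label{eq:intro-W}
\lambda\bigl(Q_{1/2}(\bA)\bigr)\prec_w\lambda\bigl(\Omega(\bA)\bigr),
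\qquad
\lambda\bigl(Q_{1/2}(\bA)^{1/2}\bigr)\prec^w\lambda\bigl(\Omega(\bA)^{1/2}\bigr).
\end{equation}
Here \(\prec^w\) is weak supermajorization, and the second relation is stronger
than the determinant conjecture. Our second result is
\begin{equation}
\label{eq:intro-BLY}
\lambda\bigl(P_t(\bA)^t\bigr)\prec_w\lambda\Bigl(\sum_{i=1}^m w_iA_i^t\Bigr),
\qquad 0<t\le1.
\end{equation}
Raising it to the power \(1/t\) gives \eqref{eq:conj-BLY}. In particular,
\(\lambda(P_{1/2})\prec_w\lambda(Q_{1/2})\prec_w\lambda(\Omega)\) for every \(m\).

The matrix on the right of \eqref{eq:intro-BLY} is \(P_1(\bA^t)\), so it is
natural to ask whether every order can take the place of \(1\). Our third result
says that it can. For \(p\ge1\),
\begin{equation}
\label{eq:intro-AH}
\begin{aligned}
\lambda\bigl(P_{t/p}(\bA^p)^{1/p}\bigr)&\prec_w\lambda\bigl(P_t(\bA)\bigr),
&&0<t\le1,\\
\lambda\bigl(P_{t/p}(\bA^p)^{1/p}\bigr)&\prec_{w\log}\lambda\bigl(P_t(\bA)\bigr),
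&&-1\le t<0.
\end{aligned}
\end{equation}
The operator norm inequality in the first line is due to Lim and Yamazaki
\cite[Corollary~3.2]{LY}; further inequalities of that kind are in \cite{HSW,JK}.
The limiting case \(t=0\) is the Ando-Hiai log-majorization for geometric means
\cite{AH,BJL}. The second line solves a problem of Jeong and Kim
\cite[Section~3]{JK}. It also gives \(\lambda(P_t)\prec_{w\log}\lambda(Q_t)\) for
negative \(t\), which refines a recent theorem of Tomamichel \cite{Tom}. Finally,
we show that the exponents in \eqref{eq:intro-W}, in \eqref{eq:intro-BLY} for
\(t<1\), and in the first line of \eqref{eq:intro-AH} for \(p>1\) cannot be
improved.

Each proof starts from a trace or determinant inequality and applies it to a
matrix with truncated spectrum. We take this device from two sources: the
nonlinear pinching lemma of \cite{VND}, and the proof by Liu and Cheng \cite{LC} of
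a weighted Araki inequality. Relation \eqref{eq:intro-BLY} is a short consequence
of the Liu-Cheng inequality. The first line of \eqref{eq:intro-AH} requires a
further trace estimate, Lemma~\ref{lem:power-pinching}.

Section~\ref{sec:preliminaries} lists the known results that we use.
Section~\ref{sec:wasserstein} proves \eqref{eq:intro-W}, and
Section~\ref{sec:bly} proves \eqref{eq:intro-BLY}; each ends with the case of
equality. Section~\ref{sec:ando-hiai} contains the proof of \eqref{eq:intro-AH},
its consequences, and the examples showing optimality.

\section{Preliminaries}
\label{sec:preliminaries}

The eigenvalues of a Hermitian matrix \(X\) are denoted by
\(\lambda_j^\downarrow(X)\) in decreasing order and by \(\lambda_j^\uparrow(X)\) in
increasing order, and \(\lambda(X)=(\lambda_j^\downarrow(X))_{j=1}^n\). For
\(x,y\in\mathbb R^n\), the relations \(x\prec_wy\) and \(x\prec^wy\) mean,
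respectively,
\[
\sum_{j=1}^kx_j^\downarrow\le\sum_{j=1}^ky_j^\downarrow
\quad(1\le k\le n),
\qquad\qquad
\sum_{j=1}^kx_j^\uparrow\ge\sum_{j=1}^ky_j^\uparrow
\quad(1\le k\le n).
\]
If both hold, we write \(x\prec y\). Functions act on vectors entrywise. For
positive vectors, \(x\prec_{w\log}y\) stands for \(\log x\prec_w\log y\), and
\(x\prec_{\log}y\) for \(\log x\prec\log y\).

The facts in this paragraph can be found in \cite[Chapters~II--V]{Bhatia}.
Increasing convex functions preserve \(\prec_w\), increasing concave functions
preserve \(\prec^w\), and convex functions turn \(\prec\) into \(\prec_w\). For
\(X,Y\ge0\), the relation \(\lambda(X)\prec_w\lambda(Y)\) holds exactly when
\(\ui X\le\ui Y\) for all unitarily invariant norms. By Weyl monotonicity,
\(X\le Y\) implies \(\lambda_j^\downarrow(X)\le\lambda_j^\downarrow(Y)\). By Ky Fan's
principle, \(\tr(EX)\le\sum_{j\le k}\lambda_j^\downarrow(X)\) for each orthogonal
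projection \(E\) of rank \(k\). The function \(x^r\) is operator monotone and
operator concave for \(0<r\le1\). Horn's inequality states that
\begin{equation}
\label{eq:horn}
\lambda(Y^{1/2}ZY^{1/2})\prec_{\log}
\bigl(\lambda_j^\downarrow(Y)\lambda_j^\downarrow(Z)\bigr)_{j=1}^n,
\qquad Y,Z\in\Pn.
\end{equation}

A \emph{leading projection} of \(X\) of rank \(k\) is the orthogonal projection onto
the span of orthonormal eigenvectors belonging to
\(\lambda_1^\downarrow(X),\ldots,\lambda_k^\downarrow(X)\).

Araki's inequality \cite{Araki} says that, for \(X,B\in\Pn\), \(0<r\le1\) and
\(q>0\),
\begin{equation}
\label{eq:araki}
\tr(X^{r/2}B^rX^{r/2})^q\le\tr(X^{1/2}BX^{1/2})^{rq}.
\end{equation}
The case \(q=1\) reads
\begin{equation}
\label{eq:alt}
\tr(X^rB^r)\le\tr(X^{1/2}BX^{1/2})^r.
\end{equation}
When \(r<1\), equality holds in \eqref{eq:alt} only if \(XB=BX\) \cite{Hiai}.

For \(0<\theta<1\), Lieb's theorem \cite{Lieb} says that
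\((V,M)\mapsto\tr(V^{1-\theta}M^\theta)\) is jointly concave on \(\Pn^2\). A smooth
concave function that is homogeneous of degree one is bounded above by its
differential at any point. Using the point \((I,K)\), we get
\begin{equation}
\label{eq:young}
\tr(V^{1-\theta}M^\theta)\le(1-\theta)\tr(K^\theta V)+\theta\tr(K^{\theta-1}M),
\qquad V,M,K\in\Pn.
\end{equation}

The means \(\#_r\), \(0\le r\le1\), and \(P_t\), \(0<|t|\le1\), are order preserving
in each variable and congruence invariant \cite{KA,LP}. For \(P_t\), the latter
means that
\[
P_t(SA_1S^*,\ldots,SA_mS^*)=SP_t(\bA)S^*
\]
for invertible \(S\); in particular, \(P_t\) is homogeneous of degree one. Also,
\(P_s(\bA)\le P_t(\bA)\) when \(s\le t\) \cite{LL,LP}.

\begin{lemma}
\label{lem:parametrization}
Let \(\bA\in\Pn^m\), \(X\in\Pn\) and \(0<t\le1\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(X=P_t(\bA)\) if and only if \(A_i=X^{1/2}B_iX^{1/2}\) for some
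\(B_i\in\Pn\) with \(\sum_iw_iB_i^t=I\).
\item \(X=\Omega(\bA)\) if and only if \(A_i=T_iXT_i\) for some \(T_i\in\Pn\) with
\(\sum_iw_iT_i=I\).
\end{enumerate}
\end{lemma}

\begin{proof}
The equations \(A_i=X^{1/2}B_iX^{1/2}\) and \(A_i=T_iXT_i\) have the unique positive
definite solutions
\[
B_i=X^{-1/2}A_iX^{-1/2},
\qquad
T_i=X^{-1/2}(X^{1/2}A_iX^{1/2})^{1/2}X^{-1/2}.
\]
Now multiply \eqref{eq:def-P} and \eqref{eq:def-Omega} on both sides by
\(X^{-1/2}\).
\end{proof}

\section{Nonlinear pinching and the Bhatia-Jain-Lim conjectures}
\label{sec:wasserstein}

We begin with a variant of \cite[Lemma~4.1]{VND}. It allows us to take a power of
an order preserving map, which need not preserve order, and it applies at either
end of the spectrum.

\begin{lemma}
\label{lem:pinching}
Let \(\theta>0\), and let \(\Psi:\Pn\to\Pn\) be order preserving with
\(\Psi(cI)=c^\theta I\) for all \(c>0\). Put \(G(C)=\Psi(C)^{1/\theta}\), and let
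\(f:(0,\infty)\to\mathbb R\) be increasing.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(\tr f(G(C))\le\tr f(C)\) for all \(C\in\Pn\), then
\(f(\lambda(G(C)))\prec_wf(\lambda(C))\) for all \(C\in\Pn\).
\item If \(\tr f(G(C))\ge\tr f(C)\) for all \(C\in\Pn\), then
\(f(\lambda(G(C)))\prec^wf(\lambda(C))\) for all \(C\in\Pn\).
\end{enumerate}
\end{lemma}

\begin{proof}
Fix \(C\) and \(k\). For (i), let \(c=\lambda_k^\downarrow(C)\) and define
\(C'=\max(C,c)\) by functional calculus. Since \(C'\ge C\) and \(C'\ge cI\), we have
\(\Psi(C')\ge\Psi(C)\) and \(\Psi(C')\ge c^\theta I\). Apply Weyl monotonicity and
raise the eigenvalues to the power \(1/\theta\). This gives
\[
\lambda_j^\downarrow(G(C'))\ge\max\{\lambda_j^\downarrow(G(C)),c\},
\qquad 1\le j\le n.
\]
Therefore
\[
\begin{aligned}
\sum_{j=1}^kf\bigl(\lambda_j^\downarrow(G(C))\bigr)+(n-k)f(c)
&\le\tr f(G(C'))\\
&\le\tr f(C')
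=\sum_{j=1}^kf\bigl(\lambda_j^\downarrow(C)\bigr)+(n-k)f(c).
\end{aligned}
\]
For (ii), let \(c=\lambda_k^\uparrow(C)\) and \(C'=\min(C,c)\). Now
\(\lambda_j^\uparrow(G(C'))\le\min\{\lambda_j^\uparrow(G(C)),c\}\), and the last
display holds with \(\lambda_j^\uparrow\) in place of \(\lambda_j^\downarrow\) and both
inequalities reversed.
\end{proof}

The first inequality of the next proposition is equivalent to the trace norm case
of \cite[Theorem~2]{BJL}. We give a direct proof, which also yields the case of
equality.

\begin{proposition}
\label{prop:root-pinching}
Let \(T_1,\ldots,T_m\in\Pn\) satisfy \(\sum_iw_iT_i=I\), and put
\[
\Psi(C)=\sum_{i=1}^mw_i(T_iCT_i)^{1/2},\qquad C\in\Pn.
\]
Then \(\tr\Psi(C)^2\le\tr C\) and \(\tr\Psi(C)\ge\tr C^{1/2}\).
\end{proposition}

\begin{proof}
By polar decomposition, there are unitaries \(U_i\) with
\[
(T_iCT_i)^{1/2}=|C^{1/2}T_i|=U_iC^{1/2}T_i.
\]
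Put \(Z=\Psi(C)=\sum_iw_iU_iC^{1/2}T_i\). In the Hilbert-Schmidt norm,
\begin{equation}
\label{eq:defect}
\begin{aligned}
\sum_iw_i\bigl\|(Z-U_iC^{1/2})T_i^{1/2}\bigr\|_2^2
&=\sum_iw_i\bigl(\tr(Z^2T_i)+\tr(CT_i)-2\operatorname{Re}\tr(ZU_iC^{1/2}T_i)\bigr)\\
&=\tr C-\tr Z^2.
\end{aligned}
\end{equation}
This proves the first inequality. The second is the weighted sum of the
inequalities \(\tr|C^{1/2}T_i|\ge\tr(C^{1/2}T_i)\).
\end{proof}

\begin{theorem}
\label{thm:wasserstein}
For every \(\bA\in\Pn^m\),
\[
\lambda\bigl(Q_{1/2}(\bA)\bigr)\prec_w\lambda\bigl(\Omega(\bA)\bigr),
\qquad
\lambda\Bigl(\sum_{i=1}^mw_iA_i^{1/2}\Bigr)\prec^w\lambda\bigl(\Omega(\bA)^{1/2}\bigr).
\]
Hence \(\ui{Q_{1/2}(\bA)}\le\ui{\Omega(\bA)}\) in all unitarily invariant norms, and
\(\det\Omega(\bA)\le\det Q_{1/2}(\bA)\).
\end{theorem}

\begin{proof}
Let \(X=\Omega(\bA)\), and write \(A_i=T_iXT_i\) as in
Lemma~\ref{lem:parametrization}(ii). The map \(\Psi\) of
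Proposition~\ref{prop:root-pinching} is order preserving, and
\[
\Psi(cI)=c^{1/2}I,\qquad\Psi(X)^2=Q_{1/2}(\bA).
\]
Use Lemma~\ref{lem:pinching} with \(\theta=1/2\). By
Proposition~\ref{prop:root-pinching}, part (i) applies with \(f(x)=x\) and part (ii)
with \(f(x)=x^{1/2}\). At \(C=X\) they give the two relations. For the determinant,
apply the increasing concave function \(\log\) to the second relation and take
\(k=n\).
\end{proof}

\begin{proposition}
\label{prop:equality-W}
We have \(\tr Q_{1/2}(\bA)=\tr\Omega(\bA)\) if and only if every \(A_i\) commutes with
\(Q_{1/2}(\bA)\). In that case \(Q_{1/2}(\bA)=\Omega(\bA)\).
\end{proposition}

\begin{proof}
If every \(A_i\) commutes with \(Q_{1/2}(\bA)\), then \(Q_{1/2}(\bA)\) solves
\eqref{eq:def-Omega}. Conversely, suppose that the traces agree, and take
\(C=X=\Omega(\bA)\) in \eqref{eq:defect}. Then \(Z=U_iX^{1/2}\) for all \(i\).
Uniqueness of the polar decomposition forces \(U_i=I\) and \(Z=X^{1/2}\), so that
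\(Q_{1/2}(\bA)=X\). Moreover, \(X^{1/2}T_i=|X^{1/2}T_i|\) is Hermitian. Thus \(X\)
commutes with \(T_i\), and hence with \(A_i=T_iXT_i\).
\end{proof}

\section{The multivariable Bhatia-Lim-Yamazaki inequality}
\label{sec:bly}

For power means we need a truncation lemma for order reversing maps. It is an
abstract form of the argument of Liu and Cheng \cite{LC}.

\begin{lemma}
\label{lem:localization}
Let \(0<r\le1\) and \(H\in\Pn\). Suppose that \(F:\Pn\to\Pn\) is order reversing, that
\(F(cI)=c^{r-1}H\) for all \(c>0\), and that
\[
\tr(C^rH)\le\tr\bigl(CF(C)\bigr),\qquad C\in\Pn.
\]
Then, for every \(X\in\Pn\) and every leading projection \(E\) of \(X\),
\[
\tr(EX^rH)\le\tr\bigl(EX^{1/2}F(X)X^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Let \(k\) be the rank of \(E\), and put
\[
c=\lambda_k^\downarrow(X),\qquad E^\perp=I-E,\qquad C=EX+cE^\perp.
\]
Then \(C\ge X\) and \(C\ge cI\), so \(F(C)\le F(X)\) and \(F(C)\le c^{r-1}H\). As \(EX\)
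and \(E^\perp\) are positive semidefinite,
\[
\begin{aligned}
\tr(EX^rH)+c^r\tr(E^\perp H)
=\tr(C^rH)
&\le\tr\bigl(EXF(C)\bigr)+c\tr\bigl(E^\perp F(C)\bigr)\\
&\le\tr\bigl(EXF(X)\bigr)+c^r\tr(E^\perp H).
\end{aligned}
\]
Cancel the common term and use \(EX=X^{1/2}EX^{1/2}\).
\end{proof}

\begin{corollary}[Liu and Cheng \cite{LC}]
\label{cor:liu-cheng}
Let \(X,B\in\Pn\) and \(0<r\le1\). If \(L\) is a leading projection of \(X\), or if
\(L=X^\alpha\) with \(\alpha\ge0\), then
\[
\tr(LX^rB^r)\le\tr\bigl(L(X^{1/2}BX^{1/2})^r\bigr).
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:localization} with \(F(C)=C^{-1}\#_rB\) and \(H=B^r\). Here
\(C^{1/2}F(C)C^{1/2}=(C^{1/2}BC^{1/2})^r\), so the trace hypothesis is
\eqref{eq:alt}. This covers leading projections, and \(X^\alpha\) is a nonnegative
linear combination of them.
\end{proof}

\begin{theorem}
\label{thm:bly}
Let \(\bA\in\Pn^m\) and \(0<t\le1\). Then
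\[
\lambda\bigl(P_t(\bA)^q\bigr)\prec_w\lambda\bigl(Q_t(\bA)^q\bigr),
\qquad q\ge t.
\]
In particular, \(\ui{P_t(\bA)}\le\ui{Q_t(\bA)}\) in all unitarily invariant norms.
\end{theorem}

\begin{proof}
Let \(X=P_t(\bA)\), and write \(A_i=X^{1/2}B_iX^{1/2}\) with \(\sum_iw_iB_i^t=I\). Let
\(E\) be a leading projection of \(X\) of rank \(k\). By
Corollary~\ref{cor:liu-cheng} and Ky Fan's principle,
\[
\sum_{j=1}^k\lambda_j^\downarrow(X^t)
=\tr(EX^t)
=\sum_iw_i\tr(EX^tB_i^t)
\le\sum_iw_i\tr(EA_i^t)
\le\sum_{j=1}^k\lambda_j^\downarrow\bigl(Q_t(\bA)^t\bigr).
\]
This is the case \(q=t\). For larger \(q\), apply the increasing convex function
\(x^{q/t}\).
\end{proof}

For two matrices, Theorems~\ref{thm:wasserstein} and~\ref{thm:bly} strengthen
\cite[Theorems~4.3 and~5.3]{VND} as follows.

\begin{corollary}
\label{cor:heron}
Let \(A,B\in\Pn\) and \(a,b>0\). Then
\[
\lambda\bigl(H^\#_{a,b}(A,B)^{1/2}\bigr)\prec_w\lambda\bigl(aA^{1/2}+bB^{1/2}\bigr)
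\]
and
\[
\lambda\bigl(H^\#_{a,b}(A,B)\bigr)
\prec_w\lambda\bigl((aA^{1/2}+bB^{1/2})^2\bigr)
\prec_w\lambda\bigl(W_{a,b}(A,B)\bigr).
\]
\end{corollary}

\begin{proof}
Rescale so that \(a+b=1\), and use \eqref{eq:two-variable}.
\end{proof}

\begin{proposition}
\label{prop:equality-P}
Let \(0<t<1\). We have \(\tr P_t(\bA)=\tr Q_t(\bA)\) if and only if every \(A_i\)
commutes with \(Q_t(\bA)\). In that case \(P_t(\bA)=Q_t(\bA)\).
\end{proposition}

\begin{proof}
If every \(A_i\) commutes with \(Q_t(\bA)\), then \(Q_t(\bA)\) solves
\eqref{eq:def-P}. Conversely, suppose that the traces agree. Keep the notation of
the proof of Theorem~\ref{thm:bly}, and put \(x=\lambda(X^t)\) and
\(y=\lambda(Q_t(\bA)^t)\). Then
\[
0=\sum_j\bigl(y_j^{1/t}-x_j^{1/t}\bigr)
\ge\frac1t\sum_jx_j^{1/t-1}(y_j-x_j)\ge0,
\]
where the last step follows from \(x\prec_wy\) by summation by parts. Strict
convexity of the power \(1/t\) gives \(x=y\). Hence
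\[
\sum_iw_i\tr(X^tB_i^t)=\sum_iw_i\tr(X^{1/2}B_iX^{1/2})^t.
\]
By the equality case of \eqref{eq:alt}, \(X\) commutes with every \(B_i\), and so
with every \(A_i\). Therefore \(\sum_iw_iA_i^t=X^t\sum_iw_iB_i^t=X^t\), that is,
\(X=Q_t(\bA)\).
\end{proof}

For \(m=2\), the conditions in Propositions~\ref{prop:equality-W}
and~\ref{prop:equality-P} say that \(A_1\) and \(A_2\) commute. For \(m\ge3\) they are
weaker than pairwise commutativity, since they hold whenever the quasi-arithmetic
mean is a scalar matrix.

\section{Ando-Hiai majorization for power means}
\label{sec:ando-hiai}

We first prove the trace and determinant versions of \eqref{eq:intro-AH}. The
trace version depends on the following estimate, whose case \(t=1\), \(p=2\) is the
first inequality of Proposition~\ref{prop:root-pinching}.

\begin{lemma}
\label{lem:power-pinching}
Let \(0<t\le1\) and \(p>1\), and put \(s=t/p\) and \(\theta=s(p-1)\). Let
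\(D_1,\ldots,D_m\in\Pn\) satisfy \(\sum_iw_iD_i^t=I\). For \(C\in\Pn\), define
\[
N_i(C)=D_i^{1/2}\bigl(D_i^{1/2}CD_i^{1/2}\bigr)^{p-1}D_i^{1/2},
\qquad
\Psi(C)=\sum_{i=1}^mw_iN_i(C)^s.
\]
Then \(\tr\Psi(C)^{1/\theta}\le\tr C\).
\end{lemma}

\begin{proof}
Both \(s\) and \(\theta\) lie in \((0,1)\). We use different arguments for \(p\le2\)
and \(p>2\).

Suppose first that \(p\le2\). The functions \(x^{p-1}\) and \(x^s\) are operator
monotone and operator concave, so \(\Psi\) is order preserving and concave. It is
smooth and homogeneous of degree \(\theta\). Since \(N_i(I)=D_i^p\), we also have
\(\Psi(I)=I\). For Hermitian \(H\), put
\[
\Lambda(H)=\frac1\theta\,\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\Psi(I+\varepsilon H).
\]
The linear map \(\Lambda\) is positive because \(\Psi\) preserves order, and
\(\Lambda(I)=I\) by homogeneity.

We claim that \(\Lambda\) preserves the trace. If \(K\) is a power of \(D\in\Pn\), the
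Daleckii-Krein formula \cite[Chapter~V]{Bhatia} gives
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\tr\bigl(K(D+\varepsilon H)^\alpha\bigr)
=\alpha\tr(KD^{\alpha-1}H).
\]
Using this twice, together with the chain rule, we find
\[
\begin{aligned}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\tr N_i(I+\varepsilon H)^s
&=s\,\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}
\tr\bigl(D_i^{t-p}N_i(I+\varepsilon H)\bigr)\\
&=s\,\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}
\tr\Bigl(D_i^{t-p+1}\bigl(D_i+\varepsilon D_i^{1/2}HD_i^{1/2}\bigr)^{p-1}\Bigr)\\
&=\theta\tr(D_i^tH).
\end{aligned}
\]
The weighted sum over \(i\) gives \(\tr\Lambda(H)=\tr H\), as claimed.

By concavity, \(\Psi(C)\le I+\theta\Lambda(C-I)\). Replacing \(C\) by \(C/c\), we obtain
\[
\Psi(C)\le(1-\theta)c^\theta I+\theta c^{\theta-1}\Lambda(C),\qquad c>0.
\]
For each \(j\), choose \(c=\lambda_j^\downarrow(\Lambda(C))>0\) and compare the \(j\)th
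eigenvalues of the two sides. This gives
\(\lambda_j^\downarrow(\Psi(C))\le\lambda_j^\downarrow(\Lambda(C))^\theta\). Hence
\(\tr\Psi(C)^{1/\theta}\le\tr\Lambda(C)=\tr C\).

Suppose now that \(p>2\). Put \(\gamma=1/(p-1)\in(0,1)\), so that
\[
\gamma\theta=s,\qquad(1+\gamma)\theta=t.
\]
Write \(N_i=N_i(C)\) and \(V=\Psi(C)^{1/\theta}\). Inequality \eqref{eq:young}, with
\(M=N_i^\gamma\) and \(K=D_i^{1+\gamma}\), reads
\begin{equation}
\label{eq:large-p}
\tr(V^{1-\theta}N_i^s)
\le(1-\theta)\tr(D_i^tV)+\theta\tr\bigl(D_i^{t-1-\gamma}N_i^\gamma\bigr).
\end{equation}
To bound the last trace, use Corollary~\ref{cor:liu-cheng} with \(X=D_i^{-1}\),
\(B=N_i\), \(r=\gamma\) and \(L=X^{1-t}\):
\[
\begin{aligned}
\tr\bigl(D_i^{t-1-\gamma}N_i^\gamma\bigr)
&\le\tr\bigl(D_i^{t-1}(D_i^{-1/2}N_iD_i^{-1/2})^\gamma\bigr)\\
&=\tr\bigl(D_i^{t-1}D_i^{1/2}CD_i^{1/2}\bigr)
=\tr(D_i^tC).
\end{aligned}
\]
Insert this in \eqref{eq:large-p} and take the weighted sum over \(i\). Since
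\(\sum_iw_iN_i^s=V^\theta\), the result is
\[
\tr V\le(1-\theta)\tr V+\theta\tr C.
\]
Thus \(\tr V\le\tr C\).
\end{proof}

\begin{proposition}
\label{prop:trace-det}
Let \(\bA\in\Pn^m\), \(0<t\le1\) and \(p>1\). Then
\[
\tr P_{t/p}(\bA^p)^{1/p}\le\tr P_t(\bA),
\qquad
\det P_{t/p}(\bA^p)^{1/p}\ge\det P_t(\bA).
\]
\end{proposition}

\begin{proof}
Put \(s=t/p\), \(X=P_s(\bA^p)\) and \(Y=P_t(\bA)\). Write \(A_i=Y^{1/2}D_iY^{1/2}\) with
\(\sum_iw_iD_i^t=I\), and let \(N_i\), \(\Psi\) and \(\theta\) be as in
Lemma~\ref{lem:power-pinching}. The identity \((SS^*)^p=S(S^*S)^{p-1}S^*\), with
\(S=Y^{1/2}D_i^{1/2}\), gives \(A_i^p=Y^{1/2}N_i(Y)Y^{1/2}\). By congruence
invariance,
\[
X=Y^{1/2}ZY^{1/2},\qquad Z:=P_s\bigl(N_1(Y),\ldots,N_m(Y)\bigr).
\]
Since \(1/(p-1)=s/\theta\ge s\), Theorem~\ref{thm:bly} and
Lemma~\ref{lem:power-pinching} give
\[
\tr Z^{1/(p-1)}\le\tr\Psi(Y)^{1/\theta}\le\tr Y.
\]
By \eqref{eq:horn} and the scalar Young inequality,
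\[
\tr X^{1/p}
\le\sum_{j=1}^n\lambda_j^\downarrow(Y)^{1/p}\lambda_j^\downarrow(Z)^{1/p}
\le\frac1p\tr Y+\frac{p-1}p\tr Z^{1/(p-1)}
\le\tr Y.
\]

For the determinant, put \(R=Y^{1/2}X^{-1/p}Y^{1/2}\). The matrices
\(X^{-1/(2p)}A_iX^{-1/(2p)}\) and \(R^{1/2}D_iR^{1/2}\) are both similar to \(D_iR\).
Using Lemma~\ref{lem:parametrization}(i), then \eqref{eq:araki} with \(r=1/p\) and
\(q=t\), and then \eqref{eq:alt}, we get
\[
\begin{aligned}
n&=\sum_iw_i\tr\bigl(X^{-1/2}A_i^pX^{-1/2}\bigr)^{t/p}
\ge\sum_iw_i\tr\bigl(X^{-1/(2p)}A_iX^{-1/(2p)}\bigr)^t\\
&=\sum_iw_i\tr\bigl(R^{1/2}D_iR^{1/2}\bigr)^t
\ge\sum_iw_i\tr(R^tD_i^t)=\tr R^t.
\end{aligned}
\]
The arithmetic-geometric mean inequality now gives \(\det R\le1\), which is
\(\det Y\le\det X^{1/p}\).
\end{proof}

The two truncation lemmas turn these inequalities into majorizations.

\begin{theorem}
\label{thm:ando-hiai}
Let \(\bA\in\Pn^m\) and \(p\ge1\). If \(0<t\le1\), then
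\begin{align}
\lambda\bigl(P_{t/p}(\bA^p)^{1/p}\bigr)&\prec_w\lambda\bigl(P_t(\bA)\bigr),
\label{eq:AH-upper}\\
\log\lambda\bigl(P_{t/p}(\bA^p)^{1/p}\bigr)&\prec^w\log\lambda\bigl(P_t(\bA)\bigr).
\label{eq:AH-lower}
\end{align}
If \(-1\le t<0\), then
\begin{equation}
\label{eq:AH-negative}
\lambda\bigl(P_{t/p}(\bA^p)^{1/p}\bigr)\prec_{w\log}\lambda\bigl(P_t(\bA)\bigr).
\end{equation}
In both cases, \(\ui{P_{t/p}(\bA^p)^{1/p}}\le\ui{P_t(\bA)}\) in all unitarily
invariant norms.
\end{theorem}

\begin{proof}
We may assume \(p>1\). Let \(0<t\le1\), and put \(r=1/p\), \(X=P_{rt}(\bA^p)\) and
\(Y=P_t(\bA)\). Write \(A_i^p=X^{1/2}B_iX^{1/2}\) with \(\sum_iw_iB_i^{rt}=I\). By
Lemma~\ref{lem:parametrization}(i), the tuple \(\bB=(B_1,\ldots,B_m)\) satisfies
\[
P_{rt}(\bB)=I=P_t(\bB^r).
\]
Keeping \(\bB\) fixed, define
\[
F(C)=P_t\bigl(C^{-1}\#_rB_1,\ldots,C^{-1}\#_rB_m\bigr),\qquad C\in\Pn.
\]
This map is order reversing, and \(F(cI)=c^{r-1}P_t(\bB^r)=c^{r-1}I\). Let \(\bA_C\) be
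the tuple with entries \((C^{1/2}B_iC^{1/2})^r\). Congruence invariance gives
\[
P_{rt}(\bA_C^p)=C,\qquad P_t(\bA_C)=C^{1/2}F(C)C^{1/2}.
\]
Since \(\bA_X=\bA\), we have \(Y=X^{1/2}F(X)X^{1/2}\).
Proposition~\ref{prop:trace-det}, applied to \(\bA_C\), shows that
\begin{equation}
\label{eq:F-trace-det}
\tr C^r\le\tr\bigl(CF(C)\bigr),
\qquad
\det F(C)^{-1}\ge\det C^{1-r},
\qquad C\in\Pn.
\end{equation}

By the first inequality, Lemma~\ref{lem:localization} applies with \(H=I\). For a
leading projection \(E\) of \(X\) of rank \(k\), it gives
\[
\sum_{j=1}^k\lambda_j^\downarrow(X^r)=\tr(EX^r)\le\tr(EY)
\le\sum_{j=1}^k\lambda_j^\downarrow(Y).
\]
This proves \eqref{eq:AH-upper}.

Write \(\pi_k(C)\) for the product of the \(k\) smallest eigenvalues of \(C\). By the
second inequality in \eqref{eq:F-trace-det}, Lemma~\ref{lem:pinching}(ii) applies
to the order preserving map \(C\mapsto F(C)^{-1}\), with \(\theta=1-r\) and \(f=\log\).
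Hence
\[
\pi_k\bigl(F(X)^{-1}\bigr)\ge\pi_k(X)^{1-r}.
\]
The matrix \(F(X)^{-1}=X^{1/2}Y^{-1}X^{1/2}\) has the same eigenvalues as
\(Z=Y^{-1/2}XY^{-1/2}\). Since \(X=Y^{1/2}ZY^{1/2}\), inequality \eqref{eq:horn} gives
\[
\pi_k(X)\ge\pi_k(Y)\pi_k(Z)\ge\pi_k(Y)\pi_k(X)^{1-r}.
\]
Thus \(\pi_k(X^r)\ge\pi_k(Y)\) for all \(k\), which is \eqref{eq:AH-lower}.

For \(t<0\), apply \eqref{eq:AH-lower} to the order \(-t\) and the tuple \(\bA^{-1}\).
Inverting the two matrices turns the products of their smallest eigenvalues into
the reciprocals of the products of the largest ones, and
\eqref{eq:AH-negative} follows.
\end{proof}

Part (ii) of the next corollary is the statement left open by Jeong and Kim
\cite[Section~3]{JK}. The relation between the outer terms in part (i) is the main
theorem of \cite{Tom}; we place \(\lambda(Q_t)\) between them.

\begin{corollary}
\label{cor:negative}
Let \(\bA\in\Pn^m\) and \(-1\le t<0\).
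\begin{enumerate}[label=\textup{(\roman*)}]
\item We have
\[
\lambda\bigl(P_t(\bA)\bigr)\prec_{w\log}\lambda\bigl(Q_t(\bA)\bigr)
\prec_{w\log}
\Bigl(\Bigl(\sum_iw_i\lambda_j^\downarrow(A_i)^t\Bigr)^{1/t}\Bigr)_{j=1}^n.
\]
\item If \(0<p\le q\), then
\(\lambda\bigl(P_t(\bA^q)^{1/q}\bigr)\prec_{w\log}\lambda\bigl(P_t(\bA^p)^{1/p}\bigr)\).
\end{enumerate}
\end{corollary}

\begin{proof}
Apply \eqref{eq:AH-negative} to the order \(-1\), the power \(1/|t|\) and the tuple
\(\bA^{|t|}\). Since \(P_{-1}(\bA^{|t|})=Q_t(\bA)^{|t|}\), this gives the first
relation in (i). For the second, apply the convex function \(t^{-1}\log x\) to Ky
Fan's majorization \(\lambda(\sum_iw_iA_i^t)\prec\sum_iw_i\lambda(A_i^t)\).

For (ii), note that \(t\le tp/q\), so that \(P_t(\bA^q)\le P_{tp/q}(\bA^q)\). Weyl
monotonicity and \eqref{eq:AH-negative}, the latter for the tuple \(\bA^p\) and the
power \(q/p\), give
\[
\lambda\bigl(P_t(\bA^q)^{p/q}\bigr)
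\prec_{w\log}\lambda\bigl(P_{tp/q}(\bA^q)^{p/q}\bigr)
\prec_{w\log}\lambda\bigl(P_t(\bA^p)\bigr).
\]
Raise this to the power \(1/p\).
\end{proof}

At the lower end of the spectrum the three means appear in the opposite order.
For \(m=2\) and \(k=1\), the inequality between \(P_{1/2}\) and \(\Omega\) contained in
the next corollary is \cite[Proposition~4.5]{VND}.

\begin{corollary}
\label{cor:lower}
Let \(\bA\in\Pn^m\), \(0<t\le1\) and \(1\le k\le n\). Then
\[
\prod_{j=1}^k\lambda_j^\uparrow\bigl(P_t(\bA)\bigr)
\ge\prod_{j=1}^k\lambda_j^\uparrow\bigl(Q_t(\bA)\bigr),
\qquad
\prod_{j=1}^k\lambda_j^\uparrow\bigl(Q_{1/2}(\bA)\bigr)
\ge\prod_{j=1}^k\lambda_j^\uparrow\bigl(\Omega(\bA)\bigr).
\]
\end{corollary}

\begin{proof}
The first inequality is \eqref{eq:AH-lower} for the order \(1\), the power \(1/t\) and
the tuple \(\bA^t\). The second follows by applying \(\log\) to the supermajorization
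in Theorem~\ref{thm:wasserstein}.
\end{proof}

\subsection{Optimality of the exponents}
\label{subsec:optimality}

For positive vectors, the relation \(x^q\prec_wy^q\) becomes stronger as \(q>0\)
decreases, and weak log-majorization implies it for every \(q>0\). The relation
\(x^q\prec^wy^q\) becomes stronger as \(q\) increases, and it implies
\(\log x\prec^w\log y\). We now show that our results are the best possible on both
scales.

\begin{proposition}
\label{prop:optimality}
Let \(q>0\), \(0<t\le1\) and \(p>1\). Call a relation \emph{universal} if it holds for
all \(n\), \(m\), weights and tuples.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The relation
\(\lambda\bigl(P_{t/p}(\bA^p)^{q/p}\bigr)\prec_w\lambda\bigl(P_t(\bA)^q\bigr)\) is
universal if and only if \(q\ge1\). With \(\prec^w\) in place of \(\prec_w\), it is
universal for no \(q>0\).
\item For \(t<1\), the relation
\(\lambda\bigl(P_t(\bA)^q\bigr)\prec_w\lambda\bigl(Q_t(\bA)^q\bigr)\) is universal if and
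only if \(q\ge t\).
\item The relation
\(\lambda\bigl(Q_{1/2}(\bA)^q\bigr)\prec_w\lambda\bigl(\Omega(\bA)^q\bigr)\) is universal if
and only if \(q\ge1\). With \(\prec^w\) in place of \(\prec_w\), it is universal if and
only if \(q\le1/2\).
\end{enumerate}
Outside the stated ranges, the trace inequality already fails for \(m=n=2\) and
equal weights.
\end{proposition}

\begin{proof}
Sufficiency follows from Theorems~\ref{thm:ando-hiai}, \ref{thm:bly}
and~\ref{thm:wasserstein} on applying convex or concave powers. For necessity, take
\(m=n=2\) and equal weights. We compute with singular pairs \((A,B)\), defining each
mean as the limit of its values at \((A+\varepsilon I,B+\varepsilon I)\) as
\(\varepsilon\downarrow0\). A strict trace inequality in the limit persists for small
\(\varepsilon>0\).

Let \(u,v\in\mathbb C^2\) be unit vectors with \(u^*v=\rho\in(0,1)\), and put
\(G_b=uu^*+b\,vv^*\) for \(b>0\). This matrix has trace \(1+b\) and determinant
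\((1-\rho^2)b\). Therefore \(\lambda(G_1)=(1+\rho,1-\rho)\), and
\begin{equation}
\label{eq:expansion}
\lambda(G_b)=\bigl(1+\rho^2b+O(b^2),\ (1-\rho^2)b+O(b^2)\bigr),
\qquad b\downarrow0.
\end{equation}

For (i), let \(A=uu^*\) and \(B=b\,vv^*\). If \(S\) is the invertible matrix with
columns \(u,v\), then \(A=S\diag(1,0)S^*\) and \(B=S\diag(0,b)S^*\). The two-variable
power means are Kubo-Ando means \cite{LP}. Hence they are continuous from above and
congruence invariant on positive semidefinite pairs \cite{KA}, and so
\[
P_t(A,B)=2^{-1/t}G_b,
\qquad
P_{t/p}(A^p,B^p)^{1/p}=2^{-1/t}G_{b^p}^{1/p}.
\]
It remains to examine the sign of
\[
\delta=\tr G_{b^p}^{q/p}-\tr G_b^q.
\]
If \(q<1\), then \eqref{eq:expansion} gives
\[
\delta=\bigl((1-\rho^2)^{q/p}-(1-\rho^2)^q\bigr)b^q+O(b),
\]
which is positive for small \(b\). This rules out \(\prec_w\). If \(q>0\), \(b=1\) and
\(\rho\uparrow1\), then \(\delta\to2^{q/p}-2^q<0\). This rules out \(\prec^w\).

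Part (ii) is part (i) for the order \(1\), the power \(1/t\), the tuple \(\bA^t\) and
the exponent \(q/t\).

For (iii), let \(A=uu^*\) and \(B=b^2vv^*\), so that \(4Q_{1/2}=G_b^2\). A \(2\times2\)
matrix \(M\) with positive eigenvalues has the principal square root
\[
M^{1/2}=\bigl(\tr M+2\sqrt{\det M}\bigr)^{-1/2}\bigl(M+\sqrt{\det M}\,I\bigr).
\]
Here \(AB=b^2\rho\,uv^*\) has trace \(b^2\rho^2>0\), so
\(((A+\varepsilon I)(B+\varepsilon I))^{1/2}\to b\,uv^*\). By \eqref{eq:two-variable},
\(4\Omega=(u+bv)(u+bv)^*\). Consequently,
\[
\eta:=4^q\bigl(\tr Q_{1/2}^q-\tr\Omega^q\bigr)=\tr G_b^{2q}-(1+2\rho b+b^2)^q.
\]
If \(q<1\), \(b=1\) and \(\rho\downarrow0\), then \(\eta\to2-2^q>0\), which rules out
\(\prec_w\). If \(q>1/2\), then \eqref{eq:expansion} gives
\(\eta=2q(\rho^2-\rho)b+o(b)\). This is negative for small \(b\), which rules out
\(\prec^w\).
\end{proof}

\begin{remark}
Neither \eqref{eq:conj-BLY} nor the norm inequality in \eqref{eq:conj-BJL} can be
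strengthened to weak log-majorization, so positive and negative orders behave
differently. For \(0<t<1\), the Schatten inequality
\(\|P_t(\bA)\|_q\le\|Q_t(\bA)\|_q\), with quasi-norms allowed, is universal exactly
when \(q\ge t\). The range \(0<q<\infty\) quoted for it in \cite[Section~3]{BJL} must
be restricted accordingly. The spectral Heron majorization of \cite{VND}, whose
coefficient is already sharp, is neither used nor extended here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC}
M.~Agueh and G.~Carlier, Barycenters in the Wasserstein space,
\emph{SIAM J. Math. Anal.} 43 (2011), 904--924.

\bibitem{AH}
T.~Ando and F.~Hiai, Log majorization and complementary Golden-Thompson type
inequalities, \emph{Linear Algebra Appl.} 197/198 (1994), 113--131.

\bibitem{Araki}
H.~Araki, On an inequality of Lieb and Thirring,
\emph{Lett. Math. Phys.} 19 (1990), 167--170.

\bibitem{Aud}
K.~M.~R. Audenaert, A determinantal inequality for the geometric mean with an
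application in diffusion tensor imaging, arXiv:1502.06902 (2015).

\bibitem{Bhatia}
R.~Bhatia, \emph{Matrix Analysis}, Springer, New York, 1997.

\bibitem{BJLdist}
R.~Bhatia, T.~Jain and Y.~Lim, On the Bures-Wasserstein distance between positive
definite matrices, \emph{Expo. Math.} 37 (2019), 165--191.

\bibitem{BJL}
R.~Bhatia, T.~Jain and Y.~Lim, Inequalities for the Wasserstein mean of positive
definite matrices, \emph{Linear Algebra Appl.} 576 (2019), 108--123;
arXiv:1803.03357.

\bibitem{BLY}
R.~Bhatia, Y.~Lim and T.~Yamazaki, Some norm inequalities for matrix means,
\emph{Linear Algebra Appl.} 501 (2016), 112--122.

\bibitem{DDF}
T.~H. Dinh, R.~Dumitru and J.~A. Franco, On a conjecture of Bhatia, Lim and
Yamazaki, \emph{Linear Algebra Appl.} 532 (2017), 140--145.

\bibitem{Hiai}
F.~Hiai, Equality cases in matrix norm inequalities of Golden-Thompson type,
\emph{Linear Multilinear Algebra} 36 (1994), 239--249.

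\bibitem{HSW}
F.~Hiai, Y.~Seo and S.~Wada, Ando-Hiai type inequalities for multivariate operator
means, arXiv:1804.01881 (2018).

\bibitem{JK}
M.~Jeong and S.~Kim, Weak log-majorization and inequalities of power means,
arXiv:2307.15315 (2023).

\bibitem{KA}
F.~Kubo and T.~Ando, Means of positive linear operators,
\emph{Math. Ann.} 246 (1980), 205--224.

\bibitem{LL}
J.~Lawson and Y.~Lim, Karcher means and Karcher equations of positive definite
operators, \emph{Trans. Amer. Math. Soc. Ser. B} 1 (2014), 1--22.

\bibitem{Lieb}
E.~H. Lieb, Convex trace functions and the Wigner-Yanase-Dyson conjecture,
\emph{Adv. Math.} 11 (1973), 267--288.

\bibitem{LP}
Y.~Lim and M.~P\'alfia, Matrix power means and the Karcher mean,
\emph{J. Funct. Anal.} 262 (2012), 1498--1514.

\bibitem{LY}
Y.~Lim and T.~Yamazaki, On some inequalities for the matrix power and Karcher
means, \emph{Linear Algebra Appl.} 438 (2013), 1293--1304.

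\bibitem{LC}
P.-C. Liu and H.-C. Cheng, On Araki-type trace inequalities,
arXiv:2507.05242 (2025).

\bibitem{Tom}
M.~Tomamichel, Weak log-majorization for negative Lim-P\'alfia power means,
arXiv:2608.08850 (2026).

\bibitem{VND}
T.~D. Vuong, A.~T. Nguyen and T.~H. Dinh, Heron-Wasserstein majorization
inequalities for spectral and Kubo-Ando geometric means, arXiv:2605.26141 (2026).

\end{thebibliography}

\end{document}
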